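\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\nspace}[1]{\mathbf{NSPACE}(#1)}
\newcommand{\cne}{\mathbf{NE}}
\newcommand{\cnp}{\mathbf{NP}}
\newcommand{\horiz}{\mathcal H}
\newcommand{\totper}{\mathcal T}
\newcommand{\low}[1]{\langle #1\rangle}

\begin{document}

\title{Periods of tilings from a rigid grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jeandel and Vanier showed that the sets of horizontal periods and of total
periods of tiling systems are, when written in binary, the languages of
$\nspace{2^n}$ and of $\cne$. We give a short proof of both results. It rests
on one explicit tiling system that has, up to translation, exactly one tiling
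of each least period. No theorem on tilings is assumed.
\end{abstract}

\section*{Introduction}

A tiling system is a finite list of local constraints on colorings of $\ZZ^d$.
Which sets of integers occur as the least periods of the colorings it allows?
Following a question of Meyerovitch \cite{Mey}, Jeandel and Vanier
\cite{JV,JV2} found that the answer is a complexity class: a space class for
horizontal periods in the plane, and a time class for total periods in
arbitrary dimension.

The hard part is to build a system with prescribed periods \emph{and no
others}. The proof in \cite{JV} takes a deterministic aperiodic tile set
\cite{Kari,KP}, cuts it into boxes, and runs a Turing machine in each box. Two
different boxes would create unwanted periods, so further layers synchronize
the backgrounds and the choices of the machines. The boxes are exponentially
tall rectangles in the first theorem. In the second they are hypercubes, into
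which tape and time are folded. The journal version \cite{JV2}, the only other
proof we know of, also starts from a deterministic aperiodic tile set.

Our proof makes three changes.
\begin{itemize}
\item The background is a pair of counters modulo $4$, given by a formula. Its
aperiodicity is a short descent, and it fills a square in exactly one way. It
needs no synchronization, and one grid serves both theorems.
\item There is no machine in the boxes. The grid only lets a local rule read a
coloring $n$ cells back. There is a single computation, constant in the
horizontal direction, so there are no choices to synchronize either.
\item Nothing is folded. On the torus $(\ZZ/n\ZZ)^k$, adding $1$ to a number
written in base $n$ is already a move of bounded length.
\end{itemize}
The price is one additional dimension in the construction for total periods.
This does not affect the theorem, in which the dimension is free.

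Many ingredients are older. Cutting an aperiodic background along lines goes
back to Gurevich and Koryakov \cite{GK}. Our counters are an arithmetic form of
Robinson's hierarchy of crosses \cite{Rob}. Coordinates carried along lines
are used for the same purpose by Ollinger \cite{Oll} and Poupet \cite{Pou}, and
obtaining determinism from a diagonal signal is Kari's idea \cite{Kari}.
Diagonals that force squares or transport data, the clock, and the graph of
periodic rows all appear in \cite{JV,JV2}. Indexing a computation table by
tuples is the classical method for spectra \cite{JS}.

\section{Tilings, periodicity and counters}

A \emph{tiling system} of dimension $d$ consists of a finite set $T$ of tiles
and finitely many forbidden finite patterns. A \emph{tiling} is a map
$\ZZ^d\to T$ avoiding these patterns. It has \emph{horizontal period} $n\geq1$
if it is invariant under translation by $n$ along the first axis, and
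\emph{total period} $n$ if this holds along every axis. The least period of
either kind is called the \emph{eigenperiod} of that kind.

We describe tiles by their components. A component ``carried by columns'' is
one that is required to be constant on each column, which is a local
constraint. The same goes for rows.

The \emph{counter system} has the following components:
\begin{itemize}
\item each cell carries two counters $a,b\in\ZZ/4\ZZ$ and a switch
$s\in\{0,1\}$;
\item column $x$ carries a label $A(x)\in\{1,3\}\subset\ZZ/4\ZZ$ and a bit
$p(x)$;
\item row $y$ likewise carries a label $B(y)$ and a bit $q(y)$.
\end{itemize}
The \emph{inputs} of the cell $(x,y)$ are
\[
a^-=a(x-1,y),\qquad b^-=b(x,y-1),\qquad s^-=s(x-1,y-1).
\]
The cell is a \emph{cross} if $a^-$ and $b^-$ are both even. At a cross both
counters advance, and elsewhere the switch selects one of them. Precisely, the
rules at $(x,y)$ are:
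\begin{itemize}
\item[(C1)] $(a,b,s)=\begin{cases}
(a^-+1,\ b^-+1,\ s^-)&\text{at a cross,}\\
(a^-+s^-,\ b^-+1-s^-,\ 1-s^-)&\text{elsewhere.}\end{cases}$
\item[(C2)] At a cross, $a=A(x)$ and $b=B(y)$.
\item[(C3)] If $(b^-,b)=(1,2)$ then $A(x)=2a+1$. If $(a^-,a)=(1,2)$ then
$B(y)=2b+1$.
\item[(C4)] $p(x)=1-p(x-1)$ and $q(y)=1-q(y-1)$. If $q(y)=1$ then $a$ has
parity $p(x)$. If $p(x)=1$ then $b$ has parity $q(y)$.
\end{itemize}

\begin{lemma}\label{aper}
No tiling of the counter system has a horizontal period.
\end{lemma}
\begin{proof}
Call a configuration $(a,b,s,A,B)$ \emph{aligned} if it satisfies (C1)--(C3),
with $a\equiv x\pmod 2$ on odd rows and $b\equiv y\pmod 2$ on odd columns. By
(C4), every tiling has an aligned translate. A horizontal period $m$ of an
aligned configuration is even. We construct an aligned configuration of
horizontal period $m/2$, so the lemma follows by descent.

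On an odd row, $a$ changes at every cell, so it increases by $1$ at every cell.
So does $b$ on an odd column. The cells with two odd coordinates are crosses.
Hence (C2) gives $A(x+2)=A(x)+2$ and $B(y+2)=B(y)+2$ for odd $x,y$. After
translating by a vector in $\{0,2\}^2$ we have, modulo $4$,
\[
A(x)=x,\ \ b(x,y)=y\quad(x\text{ odd}),\qquad
B(y)=y,\ \ a(x,y)=x\quad(y\text{ odd}).
\]

A cell with $x$ odd and $y$ even is not a cross, and $b$ advances there, so
$a=a^-$. Symmetrically, $b=b^-$ when $x$ is even and $y$ is odd. When both are
odd, $s=s^-$. The inputs of the cell $(2x,2y)$ are therefore
\[
a(2x-2,2y),\qquad b(2x,2y-2),\qquad s(2x-2,2y-2).
\]
So deleting all odd rows and columns leaves a configuration that satisfies
(C1)--(C3) and has horizontal period $m/2$.

It remains to see that it is aligned. For odd $y$, the cell $(2x+1,2y)$ has
$(b^-,b)=(1,2)$. By (C3),
\[
2x+1=A(2x+1)=2a(2x+1,2y)+1=2a(2x,2y)+1\pmod 4,
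\]
so $a(2x,2y)\equiv x\pmod 2$. The condition on $b$ is symmetric.
\end{proof}

\begin{lemma}\label{square}
On the square $\{1,\dots,n\}^2$, replace the references to outside cells by
the following conventions:
\begin{itemize}
\item in the first column, $p=1$ and $a^-=s^-=0$;
\item in the first row, $q=1$, $b^-=0$ and, except in the first column,
$s^-=1$.
\end{itemize}
Then the square has exactly one filling that satisfies (C1)--(C4).
\end{lemma}
\begin{proof}
Let $\low x$ be the largest power of $2$ dividing the nonzero integer $x$. Let
$p,q$ be the parities of $x,y$, and put
\[
a=\Bigl\lfloor\frac{x}{\low y}\Bigr\rfloor,\quad
b=\Bigl\lfloor\frac{y}{\low x}\Bigr\rfloor,\quad
A=\frac{x}{\low x},\quad B=\frac{y}{\low y}\pmod 4.
\]
Put $s=\lfloor x/\low{x-y}\rfloor\bmod 2$, with $s=0$ if $x=y$
(see figure~\ref{fig}). The same formulas, evaluated on column $0$ and row $0$,
give the prescribed inputs.

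The difference $\lfloor x/m\rfloor-\lfloor(x-1)/m\rfloor$ is $1$ if $m$ divides
$x$, and $0$ otherwise. So a cell compares with its inputs as follows:
\[
\begin{array}{c|c|c|c}
 & a & b & s\\ \hline
\low x=\low y & +1,\text{ becomes odd} & +1,\text{ becomes odd}
 & \text{unchanged}\\
\low x>\low y & +1,\text{ becomes even} & \text{unchanged} & 1\to0\\
\low x<\low y & \text{unchanged} & +1,\text{ becomes even} & 0\to1
\end{array}
\]
For $s$ we used that $2\low x$ divides $x-y$ in the first case, and that
$\low{x-y}=\min(\low x,\low y)$ in the other two. Thus the crosses are the
cells with $\low x=\low y$, and (C1) and (C2) hold. If $(b^-,b)=(1,2)$ then
$\low y=2\low x$, so the odd number $x/\low x$ equals
$2\lfloor x/\low y\rfloor+1$. This and the symmetric fact give (C3). Rule (C4)
holds because $\low x=1$ for odd $x$.

The filling is unique: (C4) determines $p$ and $q$, (C1) determines $a,b,s$
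cell by cell, and (C2) at the crosses $(x,x)$ determines the labels.
\end{proof}

\begin{figure}[htbp]
\[
\begin{array}{|c|c|c|c|}\hline
001&021&001&\mathbf{110}\\ \hline
\mathbf{130}&210&\mathbf{330}&000\\ \hline
021&\mathbf{110}&121&200\\ \hline
\mathbf{110}&200&\mathbf{311}&000\\ \hline
\end{array}
\]
\caption{The values $a\,b\,s$ for $n=4$. The cell $(1,1)$ is at the bottom
left, and crosses are in bold.}\label{fig}
\end{figure}

\section{Square grids}

The \emph{grid system} is obtained from the counter system as follows. Column
$x$ carries a new bit $u(x)$ and row $y$ a new bit $v(y)$; those with bit $1$
are \emph{marked}. A marked column or row follows the conventions of
lemma~\ref{square} for a first column or row. Finally, each cell carries a bit
$w$, subject to the following condition on integers:
\begin{equation}\label{alt}
w(x-1,y-1)+u(x)=w(x,y)+v(y)\leq1.
\end{equation}

\begin{lemma}\label{grid}
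For each $n\geq1$, the grid system has exactly one tiling $G_n$ whose marked
columns and rows are the multiples of $n$. It is invariant under $n\ZZ^2$.
Every tiling with a horizontal period is a translate of some $G_n$.
\end{lemma}
\begin{proof}
Mark the multiples of $n$. By lemma~\ref{square}, each of the resulting squares
has exactly one filling by counters. It is the same in all squares, so the
components carried by rows and columns agree. Let $w(x,y)=1$ exactly when
$(x\bmod n)<(y\bmod n)$. The two sums in \eqref{alt} then equal $1$ on marked
rows and columns, and $w(x,y)$ elsewhere. No other $w$ is possible, since
\eqref{alt} forces $w=0$ on marked rows and determines each row from the one
below. This proves the first two claims.

Now take any tiling and any $x,y$, and read the bi-infinite sequence
\[
\dots,\ u(x),\ v(y),\ u(x+1),\ v(y+1),\ \dots
\]
By \eqref{alt}, a quantity that gains each $u$ and loses each $v$ stays in
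$\{0,1\}$. So the $1$s of this sequence come alternately from $u$ and from $v$.

Suppose that the tiling has a horizontal period. If no column is marked, then
at most one row is marked. Shifting the tiling downwards and taking a limit
point gives a tiling with the same period and no marks, contrary to
lemma~\ref{aper}. So some column is marked, and by periodicity there are two
consecutive marked columns $x$ and $x+n$. By alternation, exactly one of the
rows $y,\dots,y+n-1$ is marked, for every $y$. The marked rows thus form a
coset of $n\ZZ$. The same argument, applied to two consecutive marked rows,
shows that the marked columns do too.
\end{proof}

\section{Recognizing languages with local rules}

\begin{definition}
A set $L\subset\NN^\star$ belongs to $\horiz$ if it is the set of horizontal
eigenperiods of a two-dimensional tiling system. It belongs to $\totper$ if it
is the set of total eigenperiods of a tiling system of some dimension.
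\end{definition}

Let $un(L)=\{1^{n-1}\mid n\in L\}$, and let $bin(L)$ consist of the binary
expansions of the elements of $L$ with the leading $1$ removed. If the binary
code of $n$ has length $m$, then $2^m\leq n<2^{m+1}$. Converting one code into
the other therefore gives
\begin{equation}\label{pad}
\begin{aligned}
un(L)\in\nspace{n}&\iff bin(L)\in\nspace{2^n},\\
un(L)\in\cnp&\iff bin(L)\in\cne,
\end{aligned}
\end{equation}
where $\cne$ is non-deterministic time $2^{O(n)}$.

The grid allows us to write local rules that mention the period. Let
$e_1,\dots,e_d$ be the standard basis of $\ZZ^d$, and $\Sigma$ a finite
alphabet.

\begin{definition}
Given $n\geq1$ and $g:\ZZ^d\to\Sigma$, the \emph{view} at $z$ consists of
$g(z)$ and, for each $i$, the letter $g(z-ne_i)$ and a bit telling whether $n$
divides $z_i$. A \emph{parametric rule} is a finite list of forbidden finite
patterns of views. We call $g$ an \emph{$n$-solution} if its views avoid them.
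\end{definition}

\begin{lemma}\label{param}
For every parametric rule in dimension $d\geq1$, there is a tiling system of
dimension $d+1$ with a tiling $c_{n,g}$ for each $n\geq1$ and each $n$-solution
$g$, such that:
\begin{enumerate}[i)]
\item every tiling with a horizontal period is a translate of some $c_{n,g}$;
\item $c_{n,g}$ has horizontal eigenperiod $n$;
\item if $g$ is invariant under $n\ZZ^d$, then the group of translations
preserving $c_{n,g}$ is exactly $n\ZZ^{d+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write points as $(x,z)\in\ZZ\times\ZZ^d$. The system has the following
components.
\begin{itemize}
\item For each $i\leq d$, a tiling of the grid system in the coordinates
$(x,z_i)$, constant in the other directions. These $d$ grids must mark the same
values of $x$.
\item A letter $g(z)\in\Sigma$, constant in the direction of $x$.
\item For each $i\leq d$, a letter $h_i$ that moves diagonally:
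\[
h_i(x+1,z+e_i)=\begin{cases}g(z)&\text{if $x$ is marked,}\\
h_i(x,z)&\text{otherwise.}\end{cases}
\]
\end{itemize}
On each hyperplane $\{x\}\times\ZZ^d$ with $x$ marked, we impose the parametric
rule, reading $h_i(x,z)$ for $g(z-ne_i)$, and the mark of row $z_i$ in the
$i$th grid for ``$n$ divides $z_i$''.

Take a tiling with a horizontal period. By lemma~\ref{grid}, each grid is a
translate of some $G_n$, and $n$ is the same for all of them because they mark
the same $x$. After translating $x$ and each $z_i$, all the grids equal $G_n$.
The recurrence for $h_i$ then has the unique solution
\[
h_i(x,z)=g(z-je_i),\qquad\text{where } 1\leq j\leq n
\text{ and } j\equiv x\pmod n.
\]
For marked $x$ this is $g(z-ne_i)$, so the last constraint says exactly that
$g$ is an $n$-solution.

Conversely, for any $n$-solution $g$, these formulas define a tiling $c_{n,g}$.
It has horizontal period $n$, and it is invariant under $n\ZZ^{d+1}$ if $g$ is
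invariant under $n\ZZ^d$. Any translation preserving it preserves the marks,
and so lies in $n\ZZ^{d+1}$.
\end{proof}

\section{$\horiz$ and $\nspace{2^n}$}

\begin{theorem}[Jeandel and Vanier]\label{thmH}
For $L\subset\NN^\star$, these conditions are equivalent:
\begin{enumerate}[i)]
\item $L\in\horiz$;
\item $un(L)\in\nspace{n}$;
\item $bin(L)\in\nspace{2^n}$.
\end{enumerate}
\end{theorem}

By \eqref{pad}, the next two lemmas suffice.

\begin{lemma}
If $L\in\horiz$, then $un(L)\in\nspace{n}$.
\end{lemma}
\begin{proof}
Choose $r\geq1$ so that every forbidden pattern fits in $r+1$ consecutive rows.
Given $n$, consider the finite graph whose vertices are the $r$-tuples of rows
of period $n$. It has an edge from $(R_1,\dots,R_r)$ to $(R_2,\dots,R_{r+1})$
when these $r+1$ rows contain no forbidden pattern. Its bi-infinite walks are
the tilings of horizontal period $n$. The eigenperiod is $n$ exactly when, for
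each $0<m<n$, the walk meets a row that does not have period $m$.

There is a bi-infinite walk with this property if and only if there is a finite
one that starts with a cycle and ends with a cycle. Indeed, both tails of a
bi-infinite walk repeat a vertex, and conversely the two cycles can be repeated
forever. A machine guesses such a finite walk step by step. It stores the
current vertex, the base points of the two cycles, and one flag for each $m$.
This takes space $O(n)$.
\end{proof}

\begin{lemma}
If $un(L)\in\nspace{n}$, then $L\in\horiz$.
\end{lemma}
\begin{proof}
Take a one-tape non-deterministic machine for $un(L)$. By enlarging its
alphabet, we may assume that on input $1^{n-1}$ it works on exactly $n$ cells,
the first and last of which are tagged. Its configurations are then words in
$\Delta^n$ for a fixed alphabet $\Delta$, with the state written in the scanned
cell.

Consider the graph on the pairs $(C,t)\in\Delta^n\times\Delta^n$, with an edge
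from $(C,t)$ to $(C',t')$ in two cases:
\begin{itemize}
\item a \emph{step}: the machine can move from $C$ to $C'$, and $t<t'$ in
lexicographic order;
\item a \emph{restart}: $C$ is accepting and $C'$ is the initial configuration.
\end{itemize}
This graph has a bi-infinite walk if and only if $n\in L$. Indeed, $t$ cannot
increase forever, so such a walk has infinitely many restarts, and between two
consecutive restarts lies an accepting computation. Conversely, a shortest
accepting computation has at most $|\Delta|^n$ configurations. It can be given
increasing values of $t$ and closed into a cycle by a restart.

View the vertices as words of length $n$ over $\Delta^2$. A move of the machine
changes only the cells at and next to the head. So a deterministic finite
automaton, independent of $n$, recognizes the edges by reading their two ends
in parallel.

We write the vertices of a walk one after another on a line. Let
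$g(y)=(\sigma(y),\rho(y))$, where $\sigma(y)\in\Delta^2$ and $\rho(y)$ is a
state of the automaton, and impose this parametric rule in dimension $1$:
\begin{itemize}
\item $\rho(y)$ is the state reached by reading $(\sigma(y-n),\sigma(y))$,
from the initial state if $n$ divides $y$, and from $\rho(y-1)$ otherwise;
\item if $n$ divides $y+1$, then $\rho(y)$ is a final state.
\end{itemize}
A sequence $\sigma$ extends to an $n$-solution exactly when its blocks
$\sigma(jn)\cdots\sigma(jn+n-1)$, for $j\in\ZZ$, form a walk. So there is an
$n$-solution if and only if $n\in L$. By lemma~\ref{param}, $L\in\horiz$.
\end{proof}

\begin{corollary}
Unions, intersections and complements of sets in $\horiz$ are in $\horiz$.
\end{corollary}
\begin{proof}
The class $\nspace{n}$ is closed under binary union and intersection, and under
complement by the theorem of Immerman and Szelepcs\'enyi \cite{Imm,Sze}.
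\end{proof}

\section{$\totper$ and $\cne$}

\begin{theorem}[Jeandel and Vanier]\label{thmT}
For $L\subset\NN^\star$, these conditions are equivalent:
\begin{enumerate}[i)]
\item $L\in\totper$;
\item $un(L)\in\cnp$;
\item $bin(L)\in\cne$.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence $(ii)\Leftrightarrow(iii)$ is in \eqref{pad}. For
$(i)\Rightarrow(ii)$, guess a coloring of $(\ZZ/n\ZZ)^d$, then check that it
avoids the forbidden patterns and has no total period smaller than $n$. As $d$
is fixed, this takes polynomial time.

For $(ii)\Rightarrow(i)$, take a non-deterministic polynomial-time machine for
$un(L)$, with one semi-infinite tape, that idles once it has accepted. Choose
$k$ so that, for all $n\geq2$, it needs fewer than $N=n^k$ steps on input
$1^{n-1}$. For such $n$, we have $n\in L$ exactly when there is a computation
table $\Theta(i,t)$, $0\leq i,t<N$, of the usual kind \cite{Cook}. Each entry
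holds a tape symbol and, if the head is there, the state and an applicable
transition. The conditions on the table are:
\begin{itemize}
\item row $t=0$ has the symbol $1$ for $i<n-1$ and blanks elsewhere, and its
only head is at $i=0$, in the initial state;
\item for $t<N-1$, the symbol at $(i,t+1)$, and the presence and state of the
head there, are those dictated by the entries at $(i-1,t)$, $(i,t)$ and
$(i+1,t)$, where these exist;
\item no transition moves the head out of $\{0,\dots,N-1\}$;
\item any state in row $t=N-1$ is accepting.
\end{itemize}

We express this by a parametric rule in dimension $d=2k$. First require
\begin{equation}\label{torus}
g(z)=g(z-ne_j)\qquad(1\leq j\leq d).
\end{equation}
Then $g$ is a function on $(\ZZ/n\ZZ)^{2k}$. We identify it with a table by
reading the first $k$ coordinates as the digits of $i$ in base $n$, lowest
first, and the last $k$ as those of $t$.

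The rule can tell whether the $j$th digit is $0$ or $n-1$, since this means
that $n$ divides $z_j$ or $z_j+1$. So it can tell whether $i$ or $t$ equals $0$
or $N-1$. It can also test $i<n-1$: the lowest digit is not $n-1$ and the
others are $0$. If $i<N-1$ and its first digit different from $n-1$ is the
$j$th, then passing from $i$ to $i+1$ is the translation of the torus by
\[
e_1+\dots+e_j.
\]
If $i>0$ and its first nonzero digit is the $j$th, then passing to $i-1$ is the
opposite translation. The same holds for $t$ in the last $k$ coordinates. Hence
each condition on the table concerns only the views in $z+\{-1,0,1\}^d$, in a
way that does not depend on $n$. We add these conditions to the rule.

The rule can also detect $n=1$, the only case in which $n$ divides both $z_1$
and $z_1+1$. In that case we replace the conditions on the table by ``true'' if
$1\in L$ and by ``false'' otherwise.

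Now there is an $n$-solution if and only if $n\in L$, and by \eqref{torus}
every $n$-solution is invariant under $n\ZZ^d$. Apply lemma~\ref{param}. A total
period is in particular a horizontal one, so the tilings with a total period
are exactly the translates of the $c_{n,g}$. The total eigenperiod of $c_{n,g}$
is $n$. Therefore $L\in\totper$.
\end{proof}

\begin{corollary}
The intersection of two sets in $\totper$ is in $\totper$. Closure of $\totper$
under complement is equivalent to $\cne=\mathbf{coNE}$.
\end{corollary}
\begin{proof}
The binary code is a bijection from $\NN^\star$ to $\{0,1\}^*$ that carries
$\totper$ onto $\cne$, and $\cne$ is closed under intersection.
\end{proof}

\section*{Conclusion}

Both characterizations come from lemma~\ref{param}, which contains all the
geometry. A parametric rule on a line describes a computation in linear space,
and a parametric rule on a torus describes one in polynomial time. By part
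(iii) of that lemma, the construction for theorem~\ref{thmT} also realizes $L$
as a set of \emph{strong} periods in the sense of \cite{JV2}, where the group
of translations preserving a tiling must be exactly $n$ times the lattice.

\begin{thebibliography}{99}
\bibitem{Cook} S.~A. Cook. The complexity of theorem-proving procedures.
\emph{STOC 1971}, 151--158.
\bibitem{GK} Yu.~Gurevich and I.~Koryakov. Remarks on Berger's paper on the
domino problem. \emph{Siberian Math. J.} 13 (1972), 319--321.
\bibitem{Imm} N.~Immerman. Nondeterministic space is closed under
complementation. \emph{SIAM J. Comput.} 17 (1988), 935--938.
\bibitem{JV} E.~Jeandel and P.~Vanier. Periodicity in tilings.
arXiv:0909.3997 (2009). Also \emph{DLT 2010}, LNCS 6224, 243--254.
\bibitem{JV2} E.~Jeandel and P.~Vanier. Characterizations of periods of
multidimensional shifts. \emph{Ergodic Theory Dynam. Systems} 35 (2015).
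arXiv:1303.2462.
\bibitem{JS} N.~D. Jones and A.~L. Selman. Turing machines and the spectra of
first-order formulas. \emph{J. Symbolic Logic} 39 (1974), 139--150.
\bibitem{Kari} J.~Kari. The nilpotency problem of one-dimensional cellular
automata. \emph{SIAM J. Comput.} 21 (1992), 571--586.
\bibitem{KP} J.~Kari and P.~Papasoglu. Deterministic aperiodic tile sets.
\emph{Geom. Funct. Anal.} 9 (1999), 353--369.
\bibitem{Mey} T.~Meyerovitch. Growth-type invariants for $\ZZ^d$ subshifts of
finite type and arithmetical classes of real numbers. arXiv:0902.0223 (2009).
\bibitem{Oll} N.~Ollinger. Two-by-two substitution systems and the
undecidability of the domino problem. \emph{CiE 2008}, LNCS 5028, 476--485.
\bibitem{Pou} V.~Poupet. Yet another aperiodic tile set. arXiv:1012.1128
(2010).
\bibitem{Rob} R.~M. Robinson. Undecidability and nonperiodicity for tilings of
the plane. \emph{Invent. Math.} 12 (1971), 177--209.
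\bibitem{Sze} R.~Szelepcs\'enyi. The method of forced enumeration for
nondeterministic automata. \emph{Acta Inform.} 26 (1988), 279--284.
\end{thebibliography}

\end{document}
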